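\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\two}[1]{\underline{2}^{#1}}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\real}[1]{\lVert #1\rVert}
\newcommand{\cell}{\mathrm{EX}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title{A short comparison of equivariant Khovanov spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Paliga's theorem that an equivariant cubical flow category and its Burnside functor with external action have equivalent realizations. Both realizations are built from systems of little polydiscs, and two such systems are compared by taking their product. It follows that the Khovanov spectra of periodic links defined in \cite{BPS} and \cite{SZ} agree.
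\end{abstract}

\maketitle

Lipshitz and Sarkar \cite{LS} attached to every link a spectrum whose cohomology is Khovanov homology \cite{Kh}. Lawson, Lipshitz and Sarkar \cite{LLS} later showed that it can be built either from a cubical flow category, by attaching cells, or from a Burnside functor, as a homotopy colimit. For an \(m\)-periodic link diagram \(D\), each recipe has a \(\mathbb Z_m\)-equivariant version. The first gives the spectrum \(\X_{BPS}(D)\) of Borodzik, Politarczyk and Silvero \cite{BPS}, and the second gives the spectrum \(\X_{SZ}(D)\) of Stoffregen and Zhang \cite{SZ}. Both papers left the comparison of the two open, and it was settled by Paliga.

\begin{theorem}[\cite{Pal}]\label{thm:khovanov}
For every periodic link diagram \(D\), the spectra \(\X_{SZ}(D)\) and \(\X_{BPS}(D)\) are equivariantly stably homotopy equivalent.
\end{theorem}

As in \cite{Pal}, this follows from a statement about all equivariant cubical flow categories. We prove that statement at the level of spaces, for arbitrary choices on both sides.

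\begin{theorem}\label{thm:main}
Let a finite group \(G\) act on \(\two n\) by permuting coordinates. Let \(\C\) be a \(G\)-equivariant cubical flow category over this cube and \(F\) its Burnside functor with external action. Form \(\real\C\) from any equivariant cubical neat embedding, with ambient representation \(U\), and let \(\tilde F\) be any \(G\)-coherent spatial refinement of \(F\), modeled on a representation \(W\). Then there is a pointed \(G\)-homotopy equivalence
\[\real\C\wedge S^W\simeq(\hocolim\tilde F^+)\wedge S^U.\]
In particular, the equivariant stable homotopy types \(\X(\C)\) and \(\abs F\) are equivalent.
\end{theorem}

The proof in \cite{Pal} builds on the non-equivariant comparison of \cite{LLS}. A neat embedding yields a diagram made of little products of discs, whereas \cite{SZ} uses round discs. Paliga therefore extends the uniqueness theorem for spatial refinements to star-shaped bodies; that theorem rests on obstruction theory and on the connectivity of fixed sets in configuration spaces. He then shows that the comparison map of \cite{LLS} is an equivalence on the fixed set of each subgroup, using the fixed sets of permutohedra and the homology Whitehead theorem.

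We replace these steps by two observations. First, \(\real\C\) is \(G\)-\emph{homeomorphic} to the homotopy colimit of its diagram, so there is nothing to check on fixed sets. Second, two systems of little polydiscs can be multiplied, and the products are disjoint as soon as they are disjoint in one factor. The other factor may then be deformed to the identity by an explicit formula, so the product system realizes a suspension of either of the original spaces. The only homotopy theory needed is the radial retraction of a cylinder onto its bottom and sides. We do not use the non-equivariant comparison, nor the independence of either spectrum of its auxiliary choices; these follow from the argument.

The passage from a neat embedding to little boxes is due to \cite[Section 6]{LLS}, and its equivariant form to \cite[Section 7.1]{Pal}. Taking products is the classical way to see that the Pontryagin--Thom construction does not depend on the embedding, and it is also how May \cite{May} compares operads.

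The paper is organized as follows. Section~\ref{sec:prereq} fixes notation, and Section~\ref{sec:diagrams} treats homotopy colimits and their deformations. Sections~\ref{sec:flow} and~\ref{sec:burnside} recall the two realizations. Section~\ref{sec:systems} contains the product argument. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:equivalence} and Theorem~\ref{thm:khovanov} in Section~\ref{sec:khovanov}.

\section{Prerequisites}\label{sec:prereq}

The cube \(\two n\) is the poset \(\{0,1\}^n\), with an arrow \(u\to v\) when \(u\ge v\), and \(\abs u=\sum u_i\). A pair \(u>v\) with \(\abs u-\abs v=1\) is an \emph{edge}. The poset \(\two n_+\) has one more element \(\dagger\), which is incomparable with \(\vec0\) and lies below every other vertex. Throughout, \(G\) is a finite group which permutes the coordinates of \(\two n\) and fixes \(\dagger\). Chains in a poset are allowed to be empty.

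Representations are orthogonal and finite-dimensional. We write \(B_r(V)\) for the closed disc of radius \(r\) about the origin of \(V\), put \(B(V)=B_1(V)\), and denote the one-point compactification of \(V\) by \(S^V\). Formal desuspensions are taken in the equivariant Spanier--Whitehead category.

\section{Homotopy coherent diagrams}\label{sec:diagrams}

We use Vogt's homotopy colimit \cite{Vogt}, in coordinates suited to posets.

\subsection{Diagrams with external action}

Let \(\mathcal I\) be a finite poset with an action of \(G\). For \(S\subseteq\mathcal I\), let \(N(S)\subseteq[0,1]^S\) be the compact space of functions \(l\) for which \(\{w\mid l(w)<1\}\) is a chain. Put
\[K(u,v)=N(\{w\mid u>w>v\})\quad\text{for }u>v,\qquad L(u)=N(\{w\mid u>w\}).\]
For \(p\in K(u,v)\) and \(l\in L(v)\), define \(l\circ p\in L(u)\) to be \(p\) between \(u\) and \(v\), \(0\) at \(v\), \(l\) below \(v\), and \(1\) at the elements incomparable with \(v\). This identifies \(L(v)\times K(u,v)\) with the set of functions in \(L(u)\) that vanish at \(v\). The same rule defines \(K(v,w)\times K(u,v)\to K(u,w)\). These compositions are associative and commute with the action \((gl)(w)=l(g^{-1}w)\).

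\begin{df}
A \emph{\(G\)-diagram} \(A\) over \(\mathcal I\) consists of pointed compact Hausdorff spaces \(A_u\), a pointed action of \(G\) on \(\bigvee_uA_u\) with \(gA_u=A_{gu}\), and continuous pointed maps
\[K(u,v)_+\wedge A_u\to A_v,\qquad(p,a)\mapsto pa,\]
such that \((q\circ p)a=q(pa)\) and \(g(pa)=(gp)(ga)\). Its \emph{homotopy colimit} is the \(G\)-space
\[\hocolim A=\Bigl(\bigvee_uL(u)_+\wedge A_u\Bigr)\Big/\bigl((l\circ p,a)\sim(l,pa)\bigr),\qquad g[l,a]=[gl,ga].\]
\end{df}

These are homotopy coherent diagrams with external action in the sense of \cite[Section 5]{SZ}, with their usual homotopy colimits. Indeed, a chain \(u>u_1>\dots>u_k\) with Vogt coordinates \(t_1,\dots,t_k\) corresponds to the function equal to \(t_i\) at \(u_i\) and to \(1\) elsewhere. Vogt's relations at \(t_i=1\) are then built into \(K\) and \(L\), and his relations at \(t_i=0\) are the ones written above.

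Let \(\partial L(u)\) be the set of functions in \(L(u)\) that vanish somewhere. The \emph{height} of \(u\) is the largest size of a chain strictly below \(u\). Let \(X_k\) be the homotopy colimit of \(A\) over the elements of height at most \(k\), so that \(X_{-1}\) is a point.

\begin{lemma}\label{lem:cells}
The space \(X_k\) is obtained from \(X_{k-1}\) by attaching \(L(u)_+\wedge A_u\) along \(\partial L(u)_+\wedge A_u\), for all \(u\) of height \(k\). Hence \(\hocolim A\) is compact Hausdorff, and its points other than the basepoint correspond bijectively to the pairs \((l,a)\) with \(l\in L(u)\setminus\partial L(u)\), \(a\in A_u\setminus\{*\}\) and \(u\in\mathcal I\).
\end{lemma}

\begin{proof}
We must check that the new relations \((l\circ p,a)\mapsto[l,pa]\) define a continuous map \(\partial L(u)_+\wedge A_u\to X_{k-1}\). They do so over each closed set of functions vanishing at a given \(v\). If a function vanishes at distinct elements \(v\) and \(w\), these are comparable, say \(v>w\). The function is then \(l\circ q\circ p\) with \(p\in K(u,v)\) and \(q\in K(v,w)\), and the two values \([l\circ q,pa]\) and \([l,(q\circ p)a]\) are equal in \(X_{k-1}\).
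\end{proof}

\subsection{Deformations of diagrams}

The next lemma is proved in the same way as the fact that homotopic attaching maps give equivalent complexes \cite[Propositions 0.16 and 0.18]{Hat}.

\begin{lemma}\label{lem:deform}
Let \(A^\tau\), \(\tau\in[0,1]\), be \(G\)-diagrams with the same spaces \(A_u\) and the same action of \(G\), whose structure maps \((\tau,p,a)\mapsto p\cdot_\tau a\) are jointly continuous. Then \(\hocolim A^0\) and \(\hocolim A^1\) are pointed \(G\)-homotopy equivalent.
\end{lemma}

\begin{proof}
The spaces \([0,1]_+\wedge A_u\) form a \(G\)-diagram under \(p(\tau,a)=(\tau,p\cdot_\tau a)\). Let \(Y\) be its homotopy colimit, with the filtration \(Y_k\) by height. By Lemma~\ref{lem:cells}, \(\hocolim A^0\) embeds in \(Y\) as the closed subspace \(Z\) on which \(\tau=0\).

Let \(\mathbf 1\in L(u)\) be the constant function. Radial projection from the point \((\mathbf 1,2)\) is the map
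\[(l,\tau)\mapsto\bigl(\mathbf 1-\lambda(\mathbf 1-l),\ 2-\lambda(2-\tau)\bigr),\qquad\lambda^{-1}=\max\bigl(\lVert\mathbf 1-l\rVert_\infty,\ 1-\tau/2\bigr).\]
It does not change the chain \(\{w\mid l(w)<1\}\). The straight-line homotopy to this map is therefore a strong deformation retraction of \(L(u)\times[0,1]\) onto \(L(u)\times\{0\}\cup\partial L(u)\times[0,1]\). These homotopies commute with \(G\). Apply them for all \(u\) of height \(k\), leaving the coordinate in \(A_u\) unchanged. By Lemma~\ref{lem:cells}, we obtain an equivariant strong deformation retraction of \(Y_k\cup Z\) onto \(Y_{k-1}\cup Z\). Descending on \(k\), we see that \(Z\) is an equivariant strong deformation retract of \(Y\). By symmetry, so is \(\hocolim A^1\).
\end{proof}

\subsection{Diagrams over the cube}

A \(G\)-diagram \(A\) over \(\two n\) extends to a \(G\)-diagram \(A^+\) over \(\two n_+\) with a single point at \(\dagger\). From now on \(L(u)\) is formed in \(\two n_+\). Put
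\[J(\vec0)=\{\mathrm{pt}\},\qquad J(u)=K(u,\vec0)\times[0,1]\quad\text{for }u\ne\vec0,\]
with \(G\) acting trivially on \([0,1]\), and define \(J(v)\times K(u,v)\to J(u)\) by
\begin{equation}\label{eq:J}
(q,\xi)\circ p=(q\circ p,\xi)\quad\text{if }v\ne\vec0,\qquad\mathrm{pt}\circ p=(p,0)\quad\text{if }v=\vec0.
\end{equation}
The product decomposition below also appears in \cite[Proposition 6.1]{LLS}. The comparison maps of \cite{LLS} and \cite{Pal} collapse half of its interval factor, whereas we reparametrize the interval.

\begin{lemma}\label{lem:LJ}
There are homeomorphisms \(L(u)\cong J(u)\), \(u\in\two n\), which commute with \(G\) and with composition. For \(u\ne\vec0\), the functions vanishing at \(\dagger\) correspond to \(K(u,\vec0)\times\{1\}\).
\end{lemma}

\begin{proof}
For \(u=\vec0\) both spaces are points. Otherwise the elements below \(u\) are \(\vec0\), \(\dagger\), and those strictly between \(u\) and \(\vec0\). The first two are incomparable and lie below all the others. So \(L(u)\) is the product of \(K(u,\vec0)\) with the arc of pairs \((l(\vec0),l(\dagger))\in[0,1]^2\) having at least one coordinate equal to \(1\). Parametrize this arc by \(\xi=\frac12\bigl(1+l(\vec0)-l(\dagger)\bigr)\). Then \(\xi=0\) means \(l(\vec0)=0\), and \(\xi=1\) means \(l(\dagger)=0\). Composition through a vertex \(v\ne\vec0\) does not change \(\xi\).
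\end{proof}

\section{Flow categories}\label{sec:flow}

This section recalls the construction of \cite[Section 3]{BPS}, to the extent that we need it.

\subsection{The cube flow category}

The objects of the cube flow category \(C(n)\) are the vertices of \(\two n\). For \(u>v\), the morphism space is the permutohedron \(\Pi(u,v)\), the convex hull of the bijections \(\{i\mid u_i>v_i\}\to\{1,\dots,\abs u-\abs v\}\). The group \(G\) acts by permuting coordinates, and the composition maps are affine embeddings. For a chain \(\sigma=\{w_1>\dots>w_k\}\) strictly between \(u\) and \(v\), let \(\Pi_\sigma\) be the image of \(\Pi(w_k,v)\times\dots\times\Pi(u,w_1)\) under composition. Then \(\sigma\mapsto\Pi_\sigma\) is an order-reversing isomorphism onto the poset of non-empty faces of \(\Pi(u,v)\); see \cite[Section 2]{BPS}.

The following identification is known (\cite[Lemma 3.15]{LLS}, \cite[Section 3.3]{Pal}). We give a formula for it.

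\begin{lemma}\label{lem:perm}
There are homeomorphisms \(K(u,v)\cong\Pi(u,v)\) which commute with \(G\) and with composition.
\end{lemma}

\begin{proof}
Let \(b(\sigma)\) be the average of the vertices of \(\Pi_\sigma\). For \(p\in K(u,v)\) and \(0\le\lambda<1\), the set \(\sigma_\lambda(p)=\{w\mid p(w)\le\lambda\}\) is a chain. Put
\[h(p)=\int_0^1b(\sigma_\lambda(p))\,d\lambda.\]
This map is continuous and equivariant. To give \(p\) is to give the distinct values \(\sigma^0\subsetneq\dots\subsetneq\sigma^k\) of \(\lambda\mapsto\sigma_\lambda(p)\), together with the lengths \(\mu_i>0\), \(\sum\mu_i=1\), of the intervals on which they are taken. By barycentric subdivision, each point of \(\Pi(u,v)\) equals \(\sum\mu_ib(\sigma^i)\) for exactly one such set of data. Hence \(h\) is bijective, and so a homeomorphism.

For \(p\in K(u,v)\) and \(q\in K(v,w)\) we have \(\sigma_\lambda(q\circ p)=\sigma_\lambda(q)\cup\{v\}\cup\sigma_\lambda(p)\). The face of this chain is the product of the faces of \(\sigma_\lambda(q)\) and \(\sigma_\lambda(p)\), so \(b(\sigma_\lambda(q\circ p))=b(\sigma_\lambda(q))\circ b(\sigma_\lambda(p))\). Since composition is affine, integration gives \(h(q\circ p)=h(q)\circ h(p)\).
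\end{proof}

We henceforth identify \(\Pi(u,v)\) with \(K(u,v)\), and \(J(u)\) with \(L(u)\). The boundary of the polytope \(J(u)\) is then \(\partial L(u)\).

\subsection{Equivariant cubical flow categories}

An equivariant cubical flow category \cite[Definition 3.11]{BPS} is an equivariant flow category \(\C\) with a virtual representation \(T\) and an equivariant covering functor \(f\colon\Sigma^T\C\to C(n)\). The suspension only shifts gradings. Write \(s(\gamma)\) and \(t(\gamma)\) for the source and target of a morphism. For \(u>v\), let \(\C(u,v)\) be the disjoint union of the moduli spaces \(\mathcal M(x,y)\) with \(f(x)=u\) and \(f(y)=v\). We use only the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} \(\C\) is a topological category with finitely many objects, on which \(G\) acts by continuous functors, and \(f\) is continuous and equivariant. Every non-identity morphism lies in some \(\C(u,v)\).
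\item\label{C2} Each map \(f\colon\C(u,v)\to K(u,v)\) is a finite, possibly empty, covering.
\item\label{C3} For \(p\in K(u,v)\) and \(q\in K(v,w)\), every morphism over \(q\circ p\) equals \(\delta\circ\gamma\) for a unique composable pair with \(f(\gamma)=p\) and \(f(\delta)=q\).
\end{enumerate}
The first two are part of the definition. For \ref{C3}, regard composition as a map between two coverings of the facet \(K(v,w)\times K(u,v)\) of \(K(u,w)\). It is injective by the boundary axiom for flow categories. A morphism over an interior point of this facet is a boundary point of its moduli space, so by the same axiom it is a composite. The intermediate object lies over \(v\), since the point is in no other facet. Thus the map of coverings is bijective on one fibre, and hence on all.

\subsection{Geometric realization}\label{sec:bps}

Fix a representation \(V\), integers \(e_0,\dots,e_{n-1}\ge0\) and radii \(\varepsilon,R>0\). Put
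\[U=\bigoplus_{i=0}^{n-1}V^{e_i},\qquad P_k=\prod_{i<k}B_R(V)^{e_i}\times\prod_{i\ge k}B_\varepsilon(V)^{e_i}\subseteq U.\]
We call \(U\) the \emph{ambient representation}. An equivariant cubical neat embedding \cite[Definition 3.14]{BPS} consists of neat embeddings
\[\C(u,v)\to\prod_{\abs v\le i<\abs u}B_R(V)^{e_i}\times K(u,v),\qquad\gamma\mapsto(c(\gamma),f(\gamma)),\]
compatible with composition and with \(G\). If we regard \(c(\gamma)\) as a vector in \(U\) whose other components vanish, the compatibility reads
\begin{equation}\label{eq:c}
c(\delta\circ\gamma)=c(\delta)+c(\gamma),\qquad c(g\gamma)=gc(\gamma).
\end{equation}
As in \cite[Section 3]{LLS}, the embedding is thickened by the translations \((z,\gamma)\mapsto(z+c(\gamma),f(\gamma))\), where \(z\in\prod_{\abs v\le i<\abs u}B_\varepsilon(V)^{e_i}\). The radii are chosen so that the thickened map is an embedding into the same space. Hence, for \(\gamma,\gamma'\in\C(u,v)\),
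\begin{equation}\label{eq:disjoint}
\begin{gathered}
c(\gamma)+P_{\abs v}\subseteq P_{\abs u},\\
(c(\gamma)+P_{\abs v})\cap(c(\gamma')+P_{\abs v})=\emptyset\quad\text{if }\gamma\ne\gamma'\text{ and }f(\gamma)=f(\gamma').
\end{gathered}
\end{equation}

\begin{df}[see {\cite[Definition 3.19]{BPS}}]\label{df:bps}
The complex \(\real\C\) has a basepoint and one cell \(\cell(x)=J(u)\times P_{\abs u}\) for each object \(x\), where \(u=f(x)\). For every non-identity morphism \(\gamma\colon x\to y\) and every \((j,z)\in\cell(y)\), the boundary point
\[(j\circ f(\gamma),\ z+c(\gamma))\in\cell(x)\]
is attached to \((j,z)\). All other points of \(\partial\cell(x)\) are attached to the basepoint. An element \(g\in G\) maps \(\cell(x)\) to \(\cell(gx)\) by \((j,z)\mapsto(gj,gz)\). The stable homotopy type of \(\C\) is \(\X(\C)=\Sigma^{-T-U}\real\C\).
\end{df}

\section{Burnside functors}\label{sec:burnside}

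We turn to the construction of \cite{SZ}.

\subsection{External actions}

A \emph{Burnside functor} \(F\) on \(\two n\) consists of finite sets \(F(u)\), finite correspondences \(F(u)\xleftarrow{s}F(u,v)\xrightarrow{t}F(v)\) for \(u>v\), and associative isomorphisms of correspondences
\[F(v,w)\times_{F(v)}F(u,v)\to F(u,w),\qquad(\beta,\alpha)\mapsto\beta\circ\alpha.\]

\begin{df}\label{df:external}
An \emph{external action} on \(F\) is an action of \(G\) on \(\coprod F(u)\) and on \(\coprod F(u,v)\) which covers the action on the cube and commutes with \(s\), \(t\) and composition.
\end{df}

This is Musyt's form of the definition \cite{Mus}. In \cite[Definition 3.7]{SZ} one is given invertible correspondences \(\theta_{g,u}\) from \(F(u)\) to \(F(gu)\) and isomorphisms
\[\theta_{gh,u}\cong\theta_{g,hu}\circ\theta_{h,u},\qquad\theta_{g,v}\circ F(u,v)\cong F(gu,gv)\circ\theta_{g,u},\]
the latter compatible with multiplication in \(G\) and with composition in \(F\). This is the same information (cf.\ \cite[Section 6]{Pal}). Indeed, an invertible correspondence is uniquely isomorphic to the graph of a bijection, and composing with a graph changes only the source or target map. The first isomorphisms thus say that the bijections \(F(u)\to F(gu)\) form an action. The second are bijections \(F(u,v)\to F(gu,gv)\) commuting with \(s\) and \(t\), and the two compatibilities become \((gh)\alpha=g(h\alpha)\) and \(g(\beta\circ\alpha)=g\beta\circ g\alpha\).

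\begin{construction}[{\cite[Construction 4.17]{LLS}}, {\cite[Section 6.3]{Pal}}]\label{con:F}
The Burnside functor of an equivariant cubical flow category \(\C\) has \(F(u)=f^{-1}(u)\) and \(F(u,v)=\pi_0\C(u,v)\). Its sources, targets, composition and external action are induced by those of \(\C\). Since \(K(u,v)\) is a convex polytope, \ref{C2} gives homeomorphisms
\begin{equation}\label{eq:trivial}
\C(u,v)\cong F(u,v)\times K(u,v),\qquad\gamma\mapsto([\gamma],f(\gamma)).
\end{equation}
They commute with composition and with \(G\) by \ref{C1}. The composition maps of \(F\) are bijective by \ref{C3}.
\end{construction}

\subsection{Spatial refinements}

A \emph{little disc} in a representation \(W\) is a map \(B(W)\to B(W)\) of the form \(z\mapsto rz+b\), where \(r>0\) and \(r+\lVert b\rVert\le1\). A spatial refinement is a coherent family of arrangements of little discs, labeled by the correspondences of \(F\). In our coordinates the definition reads as follows.

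\begin{df}[see {\cite[Sections 4 and 5]{SZ}}]\label{df:sz}
A \emph{\(G\)-coherent spatial refinement} of \(F\) modeled on \(W\) is given by little discs \(\psi_{\alpha,p}\) in \(W\), for \(\alpha\in F(u,v)\) and \(p\in K(u,v)\), continuous in \(p\), such that
\[\psi_{\beta\circ\alpha,\,q\circ p}=\psi_{\alpha,p}\circ\psi_{\beta,q},\qquad\psi_{g\alpha,gp}=g\,\psi_{\alpha,p}\,g^{-1},\]
and such that the images of \(\psi_{\alpha,p}\) and \(\psi_{\alpha',p}\) have disjoint interiors if \(\alpha\ne\alpha'\) and \(s(\alpha)=s(\alpha')\). The resulting \(G\)-diagram \(\tilde F\) has \(\tilde F_u=F(u)_+\wedge B(W)/\partial B(W)\). An element \(p\in K(u,v)\) sends \((s(\alpha),\psi_{\alpha,p}(z))\) to \((t(\alpha),z)\), and all other points to the basepoint. The stable homotopy type of \(F\), desuspended by a virtual representation \(T\), is \(\abs F=\Sigma^{-T-W}\hocolim\tilde F^+\).
\end{df}

When \(F\) comes from \(f\colon\Sigma^T\C\to C(n)\), we use the same \(T\) for both.

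\section{Polydisc systems}\label{sec:systems}

Fix an equivariant cubical flow category \(\C\), with Burnside functor \(F\). We describe a class of data which includes both neat embeddings and spatial refinements, and show that all its members give the same stable homotopy type.

\subsection{Systems and their diagrams}

A \emph{polydisc} in a representation \(U\) is a product \(P=B(V_1)\times\dots\times B(V_k)\), where \(U=V_1\oplus\dots\oplus V_k\) is a decomposition into non-zero representations. Its interior \(\mathring P\) is \(G\)-homeomorphic to \(U\), so \(P/\partial P\cong S^U\). Let \(\mathcal D(P)\) be the topological monoid of those maps \(P\to P\) which are products of little discs in \(V_1,\dots,V_k\). The group \(G\) acts on it by conjugation.

\begin{df}
A \emph{system} of shape \(P\) assigns to each non-identity morphism \(\gamma\) of \(\C\) an element \(\phi_\gamma\in\mathcal D(P)\), continuously in \(\gamma\), so that
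\[\phi_{\delta\circ\gamma}=\phi_\gamma\circ\phi_\delta,\qquad\phi_{g\gamma}=g\,\phi_\gamma\,g^{-1}.\]
The system is \emph{separated} if \(\phi_\gamma(\mathring P)\cap\phi_{\gamma'}(\mathring P)=\emptyset\) whenever \(\gamma\ne\gamma'\), \(s(\gamma)=s(\gamma')\) and \(f(\gamma)=f(\gamma')\).
\end{df}

Given a separated system \(\phi\), put \(A^\phi_u=F(u)_+\wedge P/\partial P\). Let \(p\in K(u,v)\) act by
\begin{equation}\label{eq:collapse}
p\,(s(\gamma),\phi_\gamma(z))=(t(\gamma),z)\qquad\text{for }f(\gamma)=p\text{ and }z\in\mathring P,
\end{equation}
sending all other points to the basepoint.

\begin{lemma}\label{lem:diagram}
\(A^\phi\) is a \(G\)-diagram over \(\two n\). For a continuous path of separated systems of shape \(P\), the structure maps are jointly continuous.
\end{lemma}

\begin{proof}
The map
\[\C(u,v)\times\mathring P\to K(u,v)\times F(u)\times\mathring P,\qquad(\gamma,z)\mapsto(f(\gamma),s(\gamma),\phi_\gamma(z)),\]
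is a local homeomorphism by \ref{C2}, and is injective because \(\phi\) is separated. It is thus an open embedding. The structure map is the associated collapse map of one-point compactifications, followed by the map induced by the proper map \((\gamma,z)\mapsto(t(\gamma),z)\). So it is continuous, and the same argument applies with an extra parameter in \([0,1]\).

Equivariance is clear from \eqref{eq:collapse}. Finally, \(q(pa)\ne*\) exactly when \(a=(s(\gamma),\phi_\gamma\phi_\delta(z))\) for some \(z\in\mathring P\) and some composable \(\gamma,\delta\) over \(p,q\). In that case \(q(pa)=(t(\delta),z)\). By \ref{C3} and the identity \(\phi_{\delta\circ\gamma}=\phi_\gamma\circ\phi_\delta\), the same description holds for \((q\circ p)a\).
\end{proof}

By continuity, \eqref{eq:collapse} also holds for \(z\in\partial P\). We write \(X(\phi)=\hocolim(A^\phi)^+\).

\subsection{Products of systems}

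\begin{lemma}\label{lem:contract}
Every system \(\psi\) is joined to the constant system \(\id\) by a continuous path of systems of the same shape, not necessarily separated.
\end{lemma}

\begin{proof}
Write \((r,b)\) for the little disc \(z\mapsto rz+b\). Then
\[(r,b)\circ(r',b')=(rr',b+rb'),\qquad g(r,b)g^{-1}=(r,gb).\]
Hence, for \(0\le\tau\le1\), the maps \((r,b)\mapsto(r,\tau b)\) and \((r,b)\mapsto(r^\tau,0)\) are equivariant endomorphisms of the monoid of little discs. Applied in each factor of the polydisc, they take systems to systems. Let \(\tau\) decrease from \(1\) to \(0\) in the first family and then in the second.
\end{proof}

\begin{prop}\label{prop:product}
Let \(\phi\) and \(\psi\) be separated systems of shapes \(P\subseteq U\) and \(Q\subseteq W\). Then \(X(\phi)\wedge S^W\) and \(X(\psi)\wedge S^U\) are pointed \(G\)-homotopy equivalent.
\end{prop}

\begin{proof}
For any system \(\chi\) of shape \(Q\), the maps \(\phi_\gamma\times\chi_\gamma\) form a system of shape \(P\times Q\). It is separated because \(\phi\) is, whether or not \(\chi\) is separated. By Lemma~\ref{lem:contract}, there is therefore a path of separated systems from \(\phi\times\psi\) to \(\phi\times\id\). Lemmas~\ref{lem:diagram} and~\ref{lem:deform} give \(X(\phi\times\psi)\simeq X(\phi\times\id)\).

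By \eqref{eq:collapse}, the diagram \(A^{\phi\times\id}\) is \(A^\phi\wedge Q/\partial Q\), with structure maps acting on the first factor only. Hence \(X(\phi\times\id)\cong X(\phi)\wedge S^W\). Exchanging the roles of \(\phi\) and \(\psi\), we obtain
\[X(\phi)\wedge S^W\simeq X(\phi\times\psi)\simeq X(\psi)\wedge S^U.\qedhere\]
\end{proof}

\section{Equivalence of realizations}\label{sec:equivalence}

It remains to recognize each realization as the space of a separated system.

\subsection{Systems from neat embeddings}

\begin{prop}\label{prop:bps}
For any equivariant cubical neat embedding of \(\C\) with ambient representation \(U\), there are a separated system \(\phi\), whose shape is a polydisc in \(U\), and a pointed \(G\)-homeomorphism \(\real\C\cong X(\phi)\).
\end{prop}

\begin{proof}
In the notation of Section~\ref{sec:bps}, let \(P=\prod_iB(V)^{e_i}\). Let \(\rho_u\colon P\to P_{\abs u}\) be the equivariant homeomorphism which multiplies each factor by \(R\) or by \(\varepsilon\), as appropriate. For \(\gamma\in\C(u,v)\), put
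\[\phi_\gamma(z)=\rho_u^{-1}\bigl(\rho_v(z)+c(\gamma)\bigr).\]
In each factor this has the form \(z\mapsto rz+b\) with \(r>0\), so it lies in \(\mathcal D(P)\) by the first line of \eqref{eq:disjoint}. These maps form a system by \eqref{eq:c}, and it is separated by the second line of \eqref{eq:disjoint}.

Recall that \(J(u)=L(u)\), compatibly with composition (Lemma~\ref{lem:LJ}). For \(x\in F(u)\), define
\[\cell(x)=J(u)\times P_{\abs u}\to X(\phi),\qquad(j,z)\mapsto[j,(x,\rho_u^{-1}z)].\]
We check that these maps respect the attachments of Definition~\ref{df:bps}. Let \(\gamma\colon x\to y\) lie in \(\C(u,v)\), and let \((j,z)\in\cell(y)\). By \eqref{eq:collapse}, the point \((j\circ f(\gamma),z+c(\gamma))\) of \(\cell(x)\) is sent to
\[[j\circ f(\gamma),(x,\phi_\gamma(\rho_v^{-1}z))]=[j,(y,\rho_v^{-1}z)],\]
which is the image of \((j,z)\). Any other point \((j,z)\) of \(\partial\cell(x)\) satisfies one of the following:
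\begin{itemize}
\item \(z\in\partial P_{\abs u}\), so that \((x,\rho_u^{-1}z)\) is the basepoint of \(A^\phi_u\);
\item \(j\in K(u,\vec0)\times\{1\}\), so that \(j\) factors through \(\dagger\);
\item \(j=j'\circ p\) for some \(p\in K(u,v)\), and \(z\) lies in no set \(c(\gamma)+P_{\abs v}\) with \(s(\gamma)=x\) and \(f(\gamma)=p\), so that \(p\,(x,\rho_u^{-1}z)=*\).
\end{itemize}
In each case it is sent to the basepoint.

We obtain a continuous pointed equivariant map \(\real\C\to X(\phi)\). By Lemma~\ref{lem:cells}, it takes the union of the open cells bijectively onto the complement of the basepoint. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let \(\psi_{\alpha,p}\) be the little discs of the refinement \(\tilde F\), and put \(\psi_\gamma=\psi_{[\gamma],f(\gamma)}\). Under \eqref{eq:trivial}, Definition~\ref{df:sz} says exactly that \(\psi\) is a separated system of shape \(B(W)\) and that \(\tilde F=A^\psi\). Let \(\phi\) be the system of Proposition~\ref{prop:bps}. By Proposition~\ref{prop:product},
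\[\real\C\wedge S^W\cong X(\phi)\wedge S^W\simeq X(\psi)\wedge S^U=(\hocolim\tilde F^+)\wedge S^U.\]
Desuspending by \(T+U+W\) gives \(\X(\C)\simeq\abs F\).\qed

\begin{remark}
Proposition~\ref{prop:product} applies equally to two neat embeddings or to two spatial refinements. It thus also shows that \(\X(\C)\) and \(\abs F\) do not depend on these choices.
\end{remark}

\section{Khovanov spectra of periodic links}\label{sec:khovanov}

To apply Theorem~\ref{thm:main} to links, we must know that \cite{BPS} and \cite{SZ} start from the same external action.

\subsection{Uniqueness of external actions}

\begin{lemma}\label{lem:rigid}
Let \(F\) be a Burnside functor such that \((s,t)\colon F(u,v)\to F(u)\times F(v)\) is injective for every edge \(u>v\). If two external actions on \(F\) agree on the sets \(F(u)\), then they are equal.
\end{lemma}

\begin{proof}
If \(u>v\) is an edge and \(\alpha\in F(u,v)\), then for either action \(g\alpha\) is the only element of \(F(gu,gv)\) with source \(gs(\alpha)\) and target \(gt(\alpha)\). For general \(u>v\), choose a path of edges from \(u\) to \(v\). Since the composition maps are bijective, every element of \(F(u,v)\) is a composite \(\alpha_k\circ\dots\circ\alpha_1\) along this path. Both actions send it to \(g\alpha_k\circ\dots\circ g\alpha_1\).
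\end{proof}

\subsection{Periodic links}

Let \(D\) be an \(m\)-periodic link diagram with \(n\) crossings. The rotation group \(G=\mathbb Z_m\) permutes the crossings, and so acts on \(\two n\). A \emph{Khovanov generator} over \(u\) is a labeling of the circles in the \(u\)-resolution of \(D\) by \(x_+\) and \(x_-\). The generators are the objects of the Khovanov flow category \(\C_D\) of \cite{LS}. The Khovanov Burnside functor \(F_D\) of \cite{LLS} is obtained from \(\C_D\) by Construction~\ref{con:F} for the trivial group. Over an edge, the number of morphisms between two generators is the corresponding matrix coefficient of the multiplication or comultiplication in Khovanov's Frobenius algebra. It is therefore \(0\) or \(1\).

The group acts on generators by rotating labeled resolutions. This action is extended to \(\C_D\) in \cite[Section 4]{BPS}, and \(\X_{BPS}(D)\) is the resulting spectrum \(\X(\C_D)\). It is extended to an external action on \(F_D\) in \cite[Section 6]{SZ}, and \(\X_{SZ}(D)\) is the resulting spectrum \(\abs{F_D}\). As in \cite{Pal}, the two are normalized by the same formal desuspension \(\Sigma^{-T}\), which accounts for the negative crossings.

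\begin{proof}[Proof of Theorem~\ref{thm:khovanov}]
By Construction~\ref{con:F}, the action of \cite{BPS} on \(\C_D\) induces an external action on \(F_D\). It agrees with the action of \cite{SZ} on generators, so the two are equal by Lemma~\ref{lem:rigid}. Theorem~\ref{thm:main} now gives \(\X_{BPS}(D)=\X(\C_D)\simeq\abs{F_D}=\X_{SZ}(D)\).
\end{proof}

The category \(\C_D\) is the disjoint union of invariant subcategories, one for each quantum grading. Applying Theorem~\ref{thm:main} to each of them shows that the equivalence holds in every quantum grading separately.

\end{document}
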